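\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\H{\mathbb{H}}
\def\GL{\mathrm{GL}}
\def\SO{\mathrm{SO}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfj}{\mathbf{j}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
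\DeclareMathOperator{\sgn}{sgn}

\title{Distinguished Langlands quotients for Archimedean linear models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be $\GL_{2n}(\R)$ or $\GL_n(\H)$, with symmetric subgroup $H=\GL_n(\C)$.
Suzuki and Tamori obtained necessary conditions, including a formula for a root number, for an irreducible representation of $G$ to be distinguished by a character of $H$.
We classify all irreducible $H$-distinguished representations with regular infinitesimal character by explicit conditions on their $L$-parameters.
Neither genericity nor unitarity is assumed.
The classification holds for every character of $H$, provided that the entries of the infinitesimal character avoid an explicit finite set.
There are two obstructions which the root number does not detect, one of which is a parity condition on a Robinson--Schensted shape.
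Our conditions remain sufficient at singular infinitesimal characters without zero entries.
The proof studies the Schwartz homology of wall-crossing functors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

Let $n$ be a positive integer and let $D$ be $\R$ or the quaternion algebra $\H$.
Put $G=G_n=\GL_{2n}(\R)$ if $D=\R$ and $G=G_n=\GL_n(\H)$ if $D=\H$.
Fix $\bfi\in G$ with $\bfi^2=-1$. Its centralizer $H=H_n$ is isomorphic to $\GL_n(\C)$.
For a character $\chi$ of $\C^\times$, write $\chi_H$ and $\chi_G$ for its composites with the determinant of $H$ and the reduced norm of $G$.
A representation $\pi$ of $G$ is \emph{$\chi_H$-distinguished} if $\Hom_H(\pi,\chi_H)\neq0$.

Suzuki and Tamori \cite[Theorems 1.1 and 1.2]{ST} showed that the Langlands data of an irreducible $\chi_H$-distinguished representation consist of dual pairs and of distinguished essentially square integrable representations.
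From this they deduced that the $L$-parameter is symplectic and has the root number predicted by Prasad and Takloo-Bighash \cite{PTB}.
They proved the converse for essentially square integrable representations, which exist only for $n=1$.
Our purpose is to decide, for all $n$, which irreducible representations are actually distinguished.

Let $\nu$ be the absolute value of the reduced norm.
After twisting by a power of $\nu$ and conjugating by the normalizer of $H$, we may assume that
\[
\chi(z)=(z/|z|)^l,\qquad l\in\Z_{\ge0}.
\]
Set
\[
\kappa=l/2,\qquad \Gamma_+=\kappa+\tfrac12+\Z,\qquad \Gamma_-=\kappa+\Z.
\]

For $a,b\in\C$ with $a-b\in\Z_{>0}$, the \emph{arc} $[a,b]$ is the irreducible essentially square integrable representation of $G_1$ with infinitesimal character $(a,b)$.
When $D=\R$, a \emph{point} is a character $\sgn^k\nu^a$ of $\GL_1(\R)$.
Arcs and points are called \emph{segments}, and the numbers $a,b$ are their \emph{letters}.
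The Langlands classification attaches to an irreducible representation $\pi$ a multiset $\fm(\pi)$ of segments, corresponding to the irreducible summands of the $L$-parameter $\phi_\pi$.
The $2n$ letters of $\fm(\pi)$ form the infinitesimal character of $\pi$.
We call $\pi$ \emph{regular} if they are distinct.

Consider the following conditions.
\begin{itemize}
\item[(A)] $\pi\cong\pi^\vee\cdot\chi_G$. Moreover, every arc of the form $[a,-a]$ in $\fm(\pi)$ has $a\in\Gamma_+$, with $a<\kappa$ if $D=\R$ and $a>\kappa$ if $D=\H$.
\item[(B)] $\fm(\pi)$ has no arc $[a,b]$ with $b\in\Gamma_-$ and $b>0$. Moreover, the sign $(-1)^{k+a-\kappa}$ is the same for all points $\sgn^k\nu^a$ of $\fm(\pi)$ with $a\in\Gamma_-$.
\item[(C)] If $D=\H$, order the arcs $[a,b]$ of $\fm(\pi)$ with $a\in\Gamma_+$ and $a>0>b$ by inclusion of intervals. Then those with $b=-a$ form a chain of the largest possible length, counted with multiplicity.
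\end{itemize}
For regular $\pi$, condition (A) is exactly the necessary condition of \cite[Theorem 1.2]{ST}. Conditions (B) and (C) are the new ones.
We use the hypothesis
\begin{equation}\label{eq:hyp}
\text{no letter of $\pi$ belongs to the finite set $\{a\in\Gamma_+\mid 0<|a|<\kappa\}$.}
\end{equation}
It is empty when $l\le1$, in particular when $\chi$ is trivial.

\begin{theorem}\label{thm:main}
Let $\pi$ be a regular irreducible representation of $G$ which satisfies \eqref{eq:hyp}.
Then $\pi$ is $\chi_H$-distinguished if and only if {\rm(A)}, {\rm(B)} and {\rm(C)} hold.
\end{theorem}

One implication does not need regularity.

\begin{theorem}\label{thm:singular}
Let $\pi$ be an irreducible representation of $G$ which satisfies \eqref{eq:hyp} and has no letter equal to $0$.
If {\rm(A)}, {\rm(B)} and {\rm(C)} hold, then $\pi$ is $\chi_H$-distinguished.
\end{theorem}

For the split group this gives a full converse to \cite[Theorem 1.2]{ST} on a large class of representations.
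The class contains every irreducible representation with the infinitesimal character of an algebraic representation.

\begin{corollary}\label{cor:split}
Let $\pi$ be an irreducible representation of $\GL_{2n}(\R)$.
Suppose that no letter of $\pi$ is an integer and that no arc $[a,-a]$ is repeated in $\fm(\pi)$.
Then $\Hom_{\GL_n(\C)}(\pi,\C)\ne0$ if and only if $\phi_\pi\cong\psi\oplus\psi^\vee$ for some representation $\psi$ of the Weil group.
\end{corollary}

In general the converse to \cite[Theorems 1.1 and 1.2]{ST} is false, already for $n=2$.
Let $\chi$ be trivial and $a>b>0$.
All representations in the following table satisfy (A), and the table shows which of them are distinguished.
\[
\begin{array}{c|c|c}
\fm(\pi) & a,b\in\frac12+\Z & a,b\in\Z\\ \hline
\{[a,b],[-b,-a]\} & \text{for both $D$} & \text{for neither $D$}\\
\{[a,-b],[b,-a]\} & \text{only for $D=\R$} & \text{for both $D$}
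\end{array}
\]

Earlier converse results for these pairs concern standard modules, and hence generic representations.
They rest on open and closed orbit integrals; see Carmona--Delorme \cite{CD}, Matringe--Offen--Yang \cite{MOY1,MOY2} and \cite{ALMSY}.
For uniqueness of the functionals, see \cite{LX} and the references there.
The problem addressed here is whether the functional on a reducible standard module descends to the Langlands quotient.
For other pairs, this problem was studied by Gurevich \cite{Gur} and Yang \cite{Yang} for ladder and unitary representations of $p$-adic groups, and by Pattanayak--Wu--Zhang \cite{PWZ} for unitary representations and the pair $(\GL_n(\C),\GL_n(\R))$.

\begin{remark}
We do not classify all irreducible distinguished representations.
The representations violating \eqref{eq:hyp} are not treated, and at singular infinitesimal character our conditions are not necessary.
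For example, let $\sigma$ be the unitary representation of $\GL_2(\H)$ with $\fm(\sigma)=\{[\frac32,-\frac12],[\frac12,-\frac32]\}$.
Then $\sigma\times\sigma$ is irreducible \cite{BR} and $H$-distinguished (Lemma \ref{lem:exist}), but it violates (C).
\end{remark}

\subsection{Outline of the proof}

Let $\bS=\C^{2n}$ be the standard representation of $G$.
Two operators act on the $H$-homology of $V\otimes\bS$: a Casimir operator $X$, and an involution $J$ coming from $\bfi$.
They satisfy $XJ+JX=2\kappa$.
In degree zero, this is the relation behind the construction of modules for the degenerate affine Hecke algebra of type $BC$ by Etingof, Freund and Ma \cite{EFM}.
It implies that a translation functor and its mirror image have the same homology.
(For translation functors in a different branching problem, see Kobayashi--Speh \cite{KS}.)
We first use it to reduce to trivial $\chi$.

We then combine it with Vogan's theorem that the middle layer of a wall-crossing of an irreducible representation is semisimple.
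This gives operations on Langlands data which preserve distinction of the \emph{irreducible} representation: symmetric pairs of ascents, an ascent at the middle root, and symmetric pairs of Knuth moves.
It also gives a criterion for the vanishing of homology in all degrees, which accounts for (B).
The operations reduce the remaining cases to Speh representations, and (C) comes from a computation on the four-dimensional sphere.

Section \ref{sec:prelim} collects facts on periods and proves the relation between $X$ and $J$.
In Section \ref{sec:reduction} we reduce Theorem \ref{thm:main} to a special case, Theorem \ref{thm:key}.
Section \ref{sec:wall} recalls wall-crossing functors, and Section \ref{sec:moves} establishes the operations above.
The proofs are completed in Section \ref{sec:proof}.

\subsection{Notations}

Representations are smooth admissible Fr\'echet representations of moderate growth and finite length.
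Their category is equivalent to that of Harish-Chandra modules.
The symbol $\times$ denotes normalized parabolic induction.
The \emph{exponent} of a segment is the real part of the mean of its letters.
For a multiset $\fm$ of segments, $\Delta(\fm)$ is the product of its members in an order of decreasing exponents, and $L(\fm)$ is the irreducible quotient of $\Delta(\fm)$.
A coset of $\Z$ in $\C$ is called a \emph{line}.

Put $\cP(V)=\Hom_H(V,\chi_H)$ and $m(V)=\dim\cP(V)$. Elements of $\cP(V)$ are called \emph{periods}.
We abbreviate the Schwartz homology $H_i(H,V\cdot\chi_H^{-1})$ to $H_i(V)$.
It equals the relative Lie algebra homology of the $\mathrm U(n)$-finite vectors and has long exact sequences \cite[Theorem 7.7 and Corollary 7.8]{CS}.
It is finite-dimensional, and $\cP(V)$ is the dual of $H_0(V)$ \cite[Proposition 5.5 and Lemma 3.8]{ST}.
Statement numbers in \cite{ST} refer to the arXiv version.

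\section{Preliminaries on periods}\label{sec:prelim}

\subsection{Induced representations}

We call two segments \emph{unlinked} in each of the following cases: they lie on different lines; one is an arc whose interval contains the letters of the other; they are points $\sgn^k\nu^a$ and $\sgn^{k'}\nu^{a'}$ with $k+a-k'-a'\in2\Z$.
The product of two unlinked segments is irreducible (see \cite{SV,BR}).
Two multisets are unlinked if each member of the first is unlinked with each member of the second.
In that case, factoring the long intertwining operator gives
\begin{equation}\label{eq:unlinked}
\Delta(\fm_1+\fm_2)\cong\Delta(\fm_1)\times\Delta(\fm_2),\qquad
L(\fm_1+\fm_2)\cong L(\fm_1)\times L(\fm_2).
\end{equation}

\begin{lemma}[{\cite{CD}, \cite[Sections 3 and 5]{MOY1}}]\label{lem:exist}
Let $\chi$ be trivial.
\begin{enumerate}
\item Let $\ell_i$ be a period of a representation $V_i$ of $G_{n_i}$ for $i=1,2$.
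Integration over the closed orbit gives a period of $V_1\times V_2$. It is nonzero on $W_1\times W_2$ whenever $W_i\subset V_i$ are subrepresentations with $\ell_i|_{W_i}\neq0$.
\item Let $\sigma_1,\dots,\sigma_k$ be irreducible representations of general linear groups over $D$, and let $\pi_0$ be an irreducible distinguished representation of $G_{n_0}$, $n_0\ge0$.
Then $\sigma_1\times\dots\times\sigma_k\times\pi_0\times\sigma_k^\vee\times\dots\times\sigma_1^\vee$ is distinguished.
\end{enumerate}
\end{lemma}

The generic irreducibility of induced representations, which is assumed in \cite{MOY1} in the real case, holds here by \eqref{eq:unlinked}.

\begin{lemma}\label{lem:standard}
Suppose that $L(\fm)$ is regular. Then $m(\Delta(\fm))\le1$, and $m(\Delta(\fm))=0$ unless {\rm(A)} holds.
If $\chi$ is trivial and {\rm(A)} holds, then $m(\Delta(\fm))=1$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.13]{ST}, $m(\Delta(\fm))$ is at most the number of involutions of $\fm$ which fix only distinguished arcs and send every other segment to its $\chi$-twisted contragredient.
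The segments are distinct, so there is at most one such involution.
Its existence implies (A) by \cite[Remark 5.12]{ST}.
The last assertion follows from Lemma \ref{lem:exist}. Note that $0$ is not a letter, since the $2n$ letters are distinct and stable under negation.
\end{proof}

\begin{lemma}\label{lem:remove}
Let $\chi$ be trivial, and let $L(\fm)$ be regular and self-dual.
\begin{enumerate}
\item Suppose that $\fm=\fm_1+\fm_2$ with $\fm_1,\fm_2$ self-dual and unlinked.
Then $L(\fm)$ is distinguished if and only if both $L(\fm_1)$ and $L(\fm_2)$ are.
\item Suppose that $\fm=\{\delta,\delta^\vee\}+\fm_0$, where $\delta$ has the largest exponent in $\fm$.
If $L(\fm)$ is distinguished, then so is $L(\fm_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Sufficiency follows from \eqref{eq:unlinked} and Lemma \ref{lem:exist}.
If $L(\fm)$ is distinguished, then each $\fm_i$ satisfies (A), so $\Delta(\fm_i)$ has a nonzero period $\ell_i$.
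The period of $\Delta(\fm)$ constructed from $\ell_1,\ell_2$ factors through $L(\fm_1)\times L(\fm_2)$, because $m(\Delta(\fm))=1$.
By Lemma \ref{lem:exist} (1), each $\ell_i$ then factors through $L(\fm_i)$.

(2) Realize $\Delta(\fm)=\delta\times\Delta(\fm_0)\times\delta^\vee$ on the manifold of flags $V_1\subset\dots\subset V_r$.
The proofs of \cite[Theorems 5.8 and 5.13]{ST} show that, in the filtration by $H$-orbits, only one graded piece has nonzero $H_0$.
It belongs to the orbit attached to the involution of $\fm$.
This involution exchanges the first and last segments, so the orbit lies in the open set $U$ defined by $\bfi V_1\cap V_{r-1}=0$.
Hence a nonzero period $\ell$ of $\Delta(\fm)$ is nonzero on the Schwartz sections over $U$.

By assumption, $\ell$ factors through $\delta\times L(\fm_0)\times\delta^\vee$.
The set $U$ is the inverse image of the open $H$-orbit in the manifold of partial flags $V_1\subset V_{r-1}$.
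The stabilizer of a point of this orbit is $\GL(V_1)\times H_{n_0}$, where $H_{n_0}$ lies in the middle block $G_{n_0}$.
Shapiro's lemma \cite[Lemma 3.7]{ST} now gives a nonzero $H_{n_0}$-invariant functional on $L(\fm_0)$.
\end{proof}

\subsection{Homology and translation functors}

Write $\bS=\bS_+\oplus\bS_-$, where $h\in H$ acts on $\bS_+$ by $h$ and on $\bS_-$ by $\bar h$.
Let $J$ act by $\pm1$ on $\bS_\pm$, and take matrix units $e_{ij}\in\fg_\C$ adapted to this decomposition.
For a representation $V$, the operator
\[
X=n+\sum_{i,j}e_{ij}\otimes e_{ji}
\]
on $V\otimes\bS$ commutes with $G$, and $J=1\otimes J$ commutes with $H$.
Let $F_zV$ be the generalized $z$-eigenspace of $X$.
The functor $F_z$ is the translation functor which replaces one letter $z-\frac12$ by $z+\frac12$ (cf.\ \cite{AS}).
Its two-sided adjoint $E_z$ replaces one letter $z+\frac12$ by $z-\frac12$.

We use the translation principle \cite[Chapter 7]{Vog81} in the following form.
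If the letter to be moved occurs only once, these functors send an irreducible representation to an irreducible one or to zero.
If moreover its new value is not already a letter, they are equivalences.

\begin{proposition}\label{prop:mirror}
On $H_i(V\otimes\bS)$ we have $XJ+JX=2\kappa$.
If $z\neq\pm\kappa$, then
\[
H_i(F_zV)\cong H_i(F_{-z}V)\qquad(i\ge0).
\]
\end{proposition}

\begin{proof}
The terms of $X$ with $e_{ij}\notin\fh_\C$ anticommute with $J$.
Since $d\chi_H(Y)=\kappa\operatorname{tr}(JY)$, in the space of $(\fh,d\chi_H)$-coinvariants we have
\[
\sum_{e_{ij}\in\fh_\C}e_{ij}v\otimes e_{ji}e
=\sum_{e_{ij}\in\fh_\C}v\otimes\bigl(d\chi_H(e_{ij})-e_{ij}\bigr)e_{ji}e
=v\otimes(\kappa J-n)e.
\]
This proves the relation in degree zero for every $(\fg_\C,\mathrm U(n))$-module $V$.
Projective $(\fg_\C,\mathrm U(n))$-modules stay projective after tensoring with $\bS$ and restricting to $(\fh_\C,\mathrm U(n))$.
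Thus $H_i(V\otimes\bS)$ is computed from a projective resolution of the module of $\mathrm U(n)$-finite vectors of $V$, and the relation holds in all degrees.

The operator $\Phi=JX-\kappa$ satisfies $X\Phi=-\Phi X$ and $\Phi^2=\kappa^2-X^2$. It gives the required isomorphism.
\end{proof}

\section{Reduction}\label{sec:reduction}

\subsection{Reduction to the trivial character}

Let $\pi$ be regular.
If we move its letters by integers, keeping their strict order on each line, the translation principle gives an irreducible representation, called a \emph{translate} of $\pi$.
Its arcs are obtained by moving the ends of those of $\pi$, and a point $\sgn^k\nu^a$ moved by $j$ becomes $\sgn^{k+j}\nu^{a+j}$.

We say that $\pi$ is \emph{$l$-regular} if it is regular, satisfies \eqref{eq:hyp}, and its set of letters is stable under negation.
We then write its letters as $\pm\lambda_1,\dots,\pm\lambda_n$.
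Here we take $\lambda_i>0$ if $2\lambda_i\in\Z$, and we take the remaining $\lambda_i$ from only one of each pair of opposite lines.
A translate is \emph{symmetric} if $\lambda_i$ and $-\lambda_i$ are moved by opposite amounts.

\begin{lemma}\label{lem:translate}
If $\pi$ and a symmetric translate $\pi_1$ are both $l$-regular, then $m(\pi)=m(\pi_1)$.
\end{lemma}

\begin{proof}
Raising the $\lambda_i$ one step at a time, the largest first, takes $\pi$ and $\pi_1$ to a common translate.
So we may assume that $\pi_1$ arises by replacing $\pm\lambda_i$ with $\pm(\lambda_i+1)$ for one $i$.
Put $z=\lambda_i+\frac12$ and $V=E_{-z}\pi$. Then $\pi=F_{-z}V$ and $\pi_1=F_zV$.
By \eqref{eq:hyp} we have $z\neq\pm\kappa$, and Proposition \ref{prop:mirror} applies.
\end{proof}

In the next statement we write $m_l$ for $m$ to indicate the character.

\begin{proposition}\label{prop:shift}
Let $l\ge1$ and let $\pi$ be $l$-regular.
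There is an $(l-1)$-regular $\pi_1$ with $m_l(\pi)=m_{l-1}(\pi_1)$, such that each of {\rm(A)}, {\rm(B)}, {\rm(C)} holds for $(\pi,l)$ if and only if it holds for $(\pi_1,l-1)$.
\end{proposition}

\begin{proof}
The three conditions are the same for all $l$-regular symmetric translates.
By Lemma \ref{lem:translate}, we may assume that the real parts of the $\lambda_i$, and the distances between these real parts, exceed $2n+l+2$.
Let $V$ be the translate of $\pi$ with letters $\lambda_i-1$ and $-\lambda_i$, and put $\pi_1=V\cdot\nu^{1/2}$.
Its letters are $\pm(\lambda_i-\frac12)$.
The assertion on (A), (B), (C) follows from the description of translates. For (A), note that the parity $k$ changes for a point at $\lambda_i$ and does not change for a point at $-\lambda_i$.

Consider $Y=\cP(V\otimes\bS^{\otimes n})$.
The group $W=\fS_n\ltimes\{\pm1\}^n$ acts on $Y$ through permutations of the factors $\bS$ and the operators $J$ on them.
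Let $r_1,\dots,r_{n-1}$ be the adjacent transpositions, and let $r_n$ be $J$ on the last factor.
Let $X_i$ be the operator $X$ for $(V\otimes\bS^{\otimes(i-1)})\otimes\bS$.
The $X_i$ commute with each other, $r_i$ commutes with $X_j$ for $j\ne i,i+1$, and
\[
X_{i+1}r_i-r_iX_i=1\quad(i<n),\qquad X_nr_n+r_nX_n=2\kappa
\]
by \cite{AS} and Proposition \ref{prop:mirror}.
The joint generalized eigenspaces are $Y_z=\cP(F_{z_n}\cdots F_{z_1}V)$.

If $Y_z\neq0$, the letters of $F_{z_n}\cdots F_{z_1}V$ are stable under negation \cite[Corollary 1.3]{ST}.
As the $\lambda_i$ are far apart, exactly one of $\lambda_i-1$ and $-\lambda_i$ has then been raised, for each $i$.
Thus $z$ is a signed permutation of $z^0=(\lambda_i-\frac12)_i$.
For each such $z$, the representation $F_{z_n}\cdots F_{z_1}V$ is an $l$-regular symmetric translate of $\pi$.
So the $X_i$ act on $Y_z$ by scalars, $\dim Y_z=m_l(\pi)$, and $\dim Y=|W|\,m_l(\pi)$.

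Put $c_i=(z_{i+1}-z_i)^{-1}$ for $i<n$ and $c_n=\kappa/z_n$.
The relations show that $r_i-c_i$ maps $Y_z$ into $Y_{r_iz}$. It is invertible since $|c_i|<1$.
Therefore $\C[W]\otimes Y_{z^0}\to Y$ is surjective, and it is bijective by dimension.
In particular, every character of $W$ occurs in $Y$ with multiplicity $m_l(\pi)$.
Take the character which is the sign on $\fS_n$ and is trivial on $\{\pm1\}^n$.
Since $\nu|_H=|{\det}_H|^2$, we obtain
\[
m_l(\pi)=\dim\Hom_H(V\otimes{\textstyle\bigwedge^n}\bS_+,\chi_H)=m_{l-1}(\pi_1).\qedhere
\]
\end{proof}

\subsection{Reduction to a single line}

\begin{theorem}\label{thm:key}
Theorem \ref{thm:main} holds when $\chi$ is trivial and the letters of $\pi$ lie all in $\Z$ or all in $\frac12+\Z$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorem \ref{thm:key}]
By Lemma \ref{lem:standard} we may assume (A). Then $\pi$ is $l$-regular, and by Proposition \ref{prop:shift} we may assume $l=0$.
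Write $\fm(\pi)=\fm_++\fm_-+\fn+\fn^\vee$, where $\fm_\pm$ is the part on $\Gamma_\pm$ and no line meets both $\fn$ and $\fn^\vee$.
The four parts are mutually unlinked, and $L(\fn+\fn^\vee)=L(\fn)\times L(\fn)^\vee$ is distinguished by Lemma \ref{lem:exist}.
By Lemma \ref{lem:remove} (1), $\pi$ is distinguished if and only if $L(\fm_+)$ and $L(\fm_-)$ are.
Theorem \ref{thm:key} applies to both.
\end{proof}

\section{Preliminaries on wall-crossing functors}\label{sec:wall}

\subsection{Diagrams}

Fix letters $a_1,\dots,a_N$ on a line $c+\Z$, in strictly decreasing order.
A \emph{diagram} $x$ is an involution $w$ of the set of \emph{positions} $\{1,\dots,N\}$, together with a sign at each fixed point. When $D=\H$, no fixed points are allowed.
A pair $p<w(p)$ stands for the arc $[a_p,a_{w(p)}]$, and we say that $p$ and $w(p)$ are \emph{joined}.
A fixed point $p$ with sign $(-1)^{k+a_p-c}$ stands for $\sgn^k\nu^{a_p}$.
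Diagrams parametrize the standard modules $\Delta(x)$ and the irreducible representations $L(x)$ with these letters. They do not change when we pass to a translate.
We write diagrams as words in which joined positions carry the same symbol, such as $1221$ or ${+}11{-}$.

Let $s=s_p$ be the transposition of $p$ and $p+1$.
It is \emph{complex} for $x$ if $w$ does not preserve $\{p,p+1\}$. In this case $sx$ denotes the diagram with these two positions interchanged.
The \emph{$\tau$-invariant} $\tau(x)$ consists of those $s_p$ for which one of the following holds:
\begin{itemize}
\item $s_p$ is complex and $w(p)<w(p+1)$;
\item $p$ and $p+1$ carry opposite signs;
\item $D=\H$, and $p$ and $p+1$ are joined.
\end{itemize}
We write $x\xrightarrow{s}y$, and speak of an \emph{ascent}, in two cases.
In the first, $s\notin\tau(x)$ is complex and $y=sx$; this decreases the number of inversions of $w$.
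In the second, $D=\R$, the positions $p,p+1$ are joined in $x$, and $y$ is obtained by replacing this arc with ${+}{-}$ or ${-}{+}$.

\subsection{Results of Vogan}

Let $T_s$ be the translation to the $s$-wall, and let $\theta_s$ be $T_s$ followed by its adjoint.
The functor $\theta_s$ is exact and self-adjoint.
We have $T_s\theta_s\cong T_s\oplus T_s$, and $\theta_s\theta_t\cong\theta_t\theta_s$ if $s$ and $t$ commute \cite{BG}.
Write $\eta\colon V\to\theta_sV$ and $\epsilon\colon\theta_sV\to V$ for the adjunction maps.
The functor $R_sV=\Ker\epsilon$ is left exact.

The following proposition states results of Vogan in terms of diagrams.
See \cite[Sections 7.3, 8.2 and 8.5]{Vog81}, together with \cite{Vog83} for the semisimplicity in (2) and \cite{Vog79} for (4).

\begin{proposition}\label{prop:vogan}
Let $L=L(x)$.
\begin{enumerate}
\item $\theta_sL=0$ if and only if $T_sL=0$, if and only if $s\in\tau(x)$.
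\item If $s\notin\tau(x)$, then $\eta$ and $\epsilon$ identify $L$ with the socle and the head of $\theta_sL$, and $\epsilon\eta=0$.
The quotient $U_sL=R_sL/\eta(L)$ is semisimple and is killed by $\theta_s$.
\item If $x\xrightarrow{s}y$, then $L(y)$ is a summand of $U_sL$. If moreover $s$ is complex, there is an exact sequence
\[
0\to\Delta(y)\to\theta_s\Delta(x)\xrightarrow{\epsilon}\Delta(x)\to0.
\]
\item Let $s,t$ be adjacent, with $s\notin\tau(x)$ and $t\in\tau(x)$.
Then $U_sL$ has exactly one irreducible summand $L(y)$ with $t\notin\tau(y)$, and it has multiplicity one.
The correspondence $x\leftrightarrow y$ is an involution $K_{s,t}$ on the diagrams whose $\tau$-invariant contains exactly one of $s,t$, and $L$ is a summand of $U_tL(y)$.
\end{enumerate}
\end{proposition}

We call $K_{s,t}$ a \emph{Knuth move}. It involves three consecutive positions.
By (3), if $x\xrightarrow{s}y$ and $t\in\tau(x)\setminus\tau(y)$ is adjacent to $s$, then $y=K_{s,t}x$.
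For $D=\R$ this gives the moves
\begin{equation}\label{eq:knuth}
11{+}\ \leftrightarrow\ {-}{+}{+},\qquad
{+}11\ \leftrightarrow\ {+}{+}{-},\qquad
{+}\beta{+}\ \leftrightarrow\ \beta{+}{+},
\end{equation}
and the same moves with all signs reversed. Here $\beta$ is the right end of an arc.

\begin{lemma}\label{lem:wall}
\begin{enumerate}
\item If $s\in\tau(y)\setminus\tau(x)$, then the multiplicity of $L(y)$ in $U_sL(x)$ equals $\dim\Ext^1(L(x),L(y))$.
\item For a complex ascent $x\xrightarrow{s}y$, there is a map $\Delta(x)\to\Delta(y)$ whose cokernel is killed by $\theta_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By adjunction, $\Hom$ and $\Ext^1$ from $\theta_sL(x)$ to $L(y)$ vanish.
Hence $\Ext^1(L(x),L(y))\cong\Hom(R_sL(x),L(y))=\Hom(U_sL(x),L(y))$.

(2) The endomorphism $\epsilon\eta$ of $\Delta(x)$ is a scalar and induces zero on $L(x)$. So $\eta$ maps $\Delta(x)$ into $\Delta(y)$.
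The map $T_s\eta$ is injective by adjunction, and $T_s\Delta(x)$ and $T_s\Delta(y)$ have equal length because $T_s\theta_s\cong T_s\oplus T_s$.
\end{proof}

\section{Wall-crossing and distinction}\label{sec:moves}

From now until Section \ref{sec:last}, the character $\chi$ is trivial, $N=2n$, and the letters are
\[
(n,\dots,1,-1,\dots,-n)\qquad\text{or}\qquad(n-\tfrac12,n-\tfrac32,\dots,\tfrac12-n).
\]
We refer to these as the \emph{integral} and the \emph{half-integral} case.
By Lemma \ref{lem:translate}, this choice does not affect the distinction of $L(x)$. We return to it without comment after adding or deleting segments.

Put $p'=2n+1-p$ and $s_p'=s_{2n-p}$.
The diagram of $L(x)^\vee$ is the mirror image of $x$, with signs preserved in the integral case and reversed in the half-integral case.
We call $x$ \emph{symmetric} if $L(x)$ is self-dual, and \emph{distinguished} if $L(x)$ is distinguished.
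By Lemma \ref{lem:standard},
\begin{equation}\label{eq:bound}
m(\Delta(x))\le1,\qquad\text{and}\qquad m(\Delta(x))=0\ \text{ if $x$ is not symmetric.}
\end{equation}

\subsection{Vanishing of homology}

\begin{lemma}\label{lem:theta}
Let $s\ne s_n$, and let $V$ have the above generalized infinitesimal character.
\begin{enumerate}
\item If $\theta_{s'}V=0$, then $H_*(\theta_sV)=0$.
\item $m(\theta_s\theta_{s'}V)=2\,m(\theta_sV)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\pm\frac12$ be the letters interchanged by $s$. Then $z\ne0$ and $\theta_s=F_zE_z$.
Proposition \ref{prop:mirror} gives
\[
H_*(\theta_sV)\cong H_*(F_{-z}E_zV)\cong H_*(E_zF_{-z}V).
\]
Here $F_{-z}V=T_{s'}V$. This proves (1), and (2) follows from $T_{s'}\theta_{s'}\cong T_{s'}\oplus T_{s'}$.
\end{proof}

\begin{proposition}\label{prop:vanish}
\begin{enumerate}
\item In the integral case, if $s_n\in\tau(x)$, then $H_*(L(x))=0$.
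\item Suppose that $x\xrightarrow{s}y$ with $s\ne s_n$ and $s'\in\tau(x)$. If $H_*(L(x))=0$, then $H_*(L(y))=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $V=E_{1/2}L(x)$. Then $F_{1/2}V=L(x)$, whereas $F_{-1/2}V=T_{s_n}L(x)=0$. Apply Proposition \ref{prop:mirror}.

(2) By Lemma \ref{lem:theta}, $H_*(\theta_sL(x))=0$. The long exact sequences give $H_*(U_sL(x))=0$, and $L(y)$ is a summand of $U_sL(x)$.
\end{proof}

\subsection{Ascents}

Let $x$ be symmetric, and let $s=s_p$ with $p<n$ be complex for $x$.
We call $s$ \emph{exceptional} if $w(\{p,p+1\})=\{p',(p+1)'\}$. This happens exactly when $sx$ is symmetric.
If $s\notin\tau(x)$ is not exceptional, then we have complex ascents
\[
x\xrightarrow{s'}s'x\xrightarrow{s}ss'x,
\]
and $ss'x$ is symmetric.
We call $x\mapsto ss'x$ a \emph{double ascent}, and its inverse a \emph{double descent}.
Every non-exceptional complex $s_p\in\tau(x)$ with $p<n$ gives a double descent of $x$.

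\begin{proposition}\label{prop:double}
Let $x\mapsto y=ss'x$ be a double ascent. If $x$ is distinguished, then so is $y$.
\end{proposition}

\begin{proof}
Put $L=L(x)$, and let $\ell$ be a nonzero period of $L$.
Since $sx$ is not symmetric, \eqref{eq:bound} and Proposition \ref{prop:vogan} (3) give $m(\theta_s\Delta(x))\le1$.
Hence $\cP(\theta_sL)=\C\,\ell\epsilon$, and likewise for $s'$. In particular,
\begin{equation}\label{eq:kill}
\text{every period of $\theta_sL$ kills $R_sL$, and every period of $\theta_{s'}L$ kills $R_{s'}L$.}
\end{equation}

The representation $\theta_s\theta_{s'}\Delta(x)$ contains $R_sR_{s'}\Delta(x)=\Delta(y)$.
The quotient is filtered by $\Delta(s'x)$, $\Delta(sx)$ and $\Delta(x)$, so its periods form a space of dimension at most one.
On the other hand, $m(\theta_s\theta_{s'}L)=2$ by Lemma \ref{lem:theta} (2).
Therefore some period $\tilde\ell$ of $\theta_s\theta_{s'}L$ is nonzero on the image of $\Delta(y)$.
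This image lies in $A=R_sR_{s'}L$.

We show that $\tilde\ell|_A$ factors through a semisimple quotient.
Put $B=R_{s'}L$ and $U=B/L=U_{s'}L$, and let $\eta,\epsilon$ be the adjunction maps for $\theta_s$.
The endomorphism $\epsilon\eta$ of $B$ kills $L$, so it factors through $U$.
The socle $L$ of $B$ does not occur in $U$, so this endomorphism is zero. Thus $\eta(B)\subset A$.
By the left exactness of $R_s$, the kernel of
\[
A=R_sB\longrightarrow R_sU/\eta(U)
\]
is $R_sL+\eta(B)$.
The target is semisimple, by Proposition \ref{prop:vogan} (2) applied to the summands of $U$.
Now pull $\tilde\ell$ back along the two adjunction maps $\theta_sL\to\theta_s\theta_{s'}L$ and $\theta_{s'}L\to\theta_s\theta_{s'}L$.
By \eqref{eq:kill}, we see that $\tilde\ell$ kills $R_sL$ and $\eta(B)$.

Thus a semisimple quotient of $\Delta(y)$ has a nonzero period. This quotient is $L(y)$.
\end{proof}

\begin{proposition}\label{prop:central}
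In the half-integral case, suppose that $x$ is distinguished and that $s=s_n\notin\tau(x)$ is complex. Then $sx$ is distinguished.
\end{proposition}

\begin{proof}
Take $\bfj\in G$ with $\bfj\bfi=-\bfi\bfj$. It normalizes $H$, so it acts on all spaces of periods.
Put $L=L(x)$. A nonzero period $\ell$ of $L$ is an eigenvector of $\bfj$ by \eqref{eq:bound}. Let $c\neq0$ be its eigenvalue.

We have $\theta_s=F_0E_0$.
On $\cP(E_0L\otimes\bS)$, the operator $J$ anticommutes with $X$ and with $\bfj$.
Hence $\tilde\ell=J(\ell\epsilon)$ is a nonzero period of $\theta_sL$ with eigenvalue $-c$.
It vanishes on the socle $L$, and it is not proportional to $\ell\epsilon$.
By the second property, \eqref{eq:bound} and Proposition \ref{prop:vogan} (3), it is nonzero on the image of $\Delta(sx)$ in $R_sL$.
By the first, its restriction to $R_sL$ factors through the semisimple representation $U_sL$.
So $L(sx)$ has a nonzero period.
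\end{proof}

\subsection{Knuth moves}

\begin{proposition}\label{prop:knuth}
Let $s,t\in\{s_1,\dots,s_{n-1}\}$ be adjacent, and let $x$ be a symmetric diagram such that $\tau(x)$ contains exactly one of them.
Put $y=K_{s',t'}K_{s,t}x$. Then $m(L(y))=m(L(x))$.
\end{proposition}

\begin{proof}
Say $s\notin\tau(x)$ and $t\in\tau(x)$. Put $z=K_{s,t}x$ and $V=L(z)$.
Since $\theta_{s'},\theta_{t'}$ commute with $\theta_s,\theta_t$, the move $K_{s,t}$ does not change which of $s',t'$ lie in the $\tau$-invariant. Thus
\[
s,t'\in\tau(z),\qquad s',t\notin\tau(z).
\]
In particular $z$ is not symmetric, and $H_0(V)=0$.
By Lemma \ref{lem:theta} (1), both $\theta_tV$ and $\theta_{s'}V$ have zero homology.
The long exact sequences give
\begin{equation}\label{eq:H1}
H_0(U_tV)\cong H_1(V)\cong H_0(U_{s'}V).
\end{equation}

Every summand of $U_tV$ other than $L(x)$ has $s$ and $t$ in its $\tau$-invariant.
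If it is distinguished, it is symmetric, and so it has $s'$ and $t'$ there as well.
Hence Lemma \ref{lem:wall} (1) gives
\[
m(U_tV)=m(L(x))+\sum_{v}\dim\Ext^1(V,L(v))\cdot m(L(v)),
\]
where $v$ runs over the diagrams with $s,t,s',t'\in\tau(v)$.
In the same way, $m(U_{s'}V)$ is $m(L(y))$ plus the same sum. We conclude by \eqref{eq:H1}.
\end{proof}

We call $x\mapsto y$ a \emph{double Knuth move}.
Suppose that at most one of the three positions involved in $K_{s,t}$ is joined to a position greater than $n$.
Then $K_{s,t}$ does not change the relative order of the values of $w$ at the three mirror positions.
So in this case the double move consists of the move $K_{s,t}$ and its mirror image.

\section{Proof of the main results}\label{sec:proof}

Let $x$ be symmetric. Its \emph{left half} consists of the positions $1,\dots,n$.
Such a position $p$ is \emph{crossing} if $w(p)>n$.
An arc is \emph{one-sided} if its two ends lie in the same half, and \emph{self-dual} if it joins $p$ to $p'$.
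The crossing positions $p_1<\dots<p_r$ determine an involution $u=u(x)\in\fS_r$ by $w(p_i)=p'_{u(i)}$.

Chains of arcs as in (C) correspond to increasing subsequences of $u$, and self-dual arcs correspond to fixed points of $u$.
By theorems of Schensted and Sch\"utzenberger (see \cite[Chapters 3 and 4]{Ful}), the greatest length of an increasing subsequence is the number of columns of the Robinson--Schensted shape of $u$, and the number of fixed points is the number of columns of odd length.
Thus Theorem \ref{thm:key} asserts that a symmetric diagram $x$ is distinguished exactly in the following situations.
\begin{itemize}
\item[(I)] Integral case: $x$ has no self-dual arc and no one-sided arc, and all its signs are equal.
\item[(II)] Half-integral case, $D=\R$: $x$ has no self-dual arc.
\item[(III)] Half-integral case, $D=\H$: every column of the shape of $u(x)$ has odd length.
\end{itemize}

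\subsection{Speh representations}

Let $\Lambda_n$ be the diagram with $w(p)=p+n$ for $1\le p\le n$.

\begin{lemma}\label{lem:speh}
In cases {\rm(I)} and {\rm(II)}, $\Lambda_n$ is distinguished if $n$ is even.
In case {\rm(III)}, it is distinguished if and only if $n$ is odd.
\end{lemma}

\begin{proof}
Put $x=\Lambda_n$. Suppose first that $n$ is even in cases (I), (II), or odd in case (III).
Then (A) holds, so $\Delta(x)$ has a nonzero period.
For each $s\neq s_n$, we have a complex ascent $sx\xrightarrow{s}x$.
The diagram $sx$ violates (A): it is symmetric only if $n$ is even and $s\in\{s_{n/2},s_{n/2}'\}$, and then it has self-dual arcs.
By Lemmas \ref{lem:standard} and \ref{lem:wall} (2), the period factors through a quotient $Z$ of $\Delta(x)$ which is killed by all $\theta_s$ with $s\ne s_n$.

Let $L(y)$ be a constituent of $Z$.
Its largest exponent is at most that of $x$ \cite[Proposition IV.4.13]{BW}, which is less than $a_1/2$.
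Hence $w(1)>n$ in $y$.
As $s_1,\dots,s_{n-1}\in\tau(y)$, we get $n<w(1)<\dots<w(n)$, that is, $y=x$.
So $Z=L(x)$, and $x$ is distinguished.

Now let $n$ be even in case (III).
By Lemma \ref{lem:remove} (2), it suffices to show that $\Lambda_2$ is not distinguished.
The group $\GL_2(\H)$ acts conformally on $\mathbb P^1(\H)=S^4\subset\R^5$.
The principal series $C^\infty(S^4)=\Delta(1122)^\vee$ has length two, and $L(\Lambda_2)$ is its quotient by the constants.
The group $H$ acts through $\SO_0(3,1)\times\SO(2)$.
In suitable coordinates, its Lie algebra contains the vector fields
\[
\xi_i=\partial_i-t_i\sum_{j=1}^5t_j\partial_j\qquad(i=1,2,3),
\]
and the polynomial functions on $S^4$ invariant under $\SO(3)\times\SO(2)$ are the polynomials in $q=t_1^2+t_2^2+t_3^2$.
We have
\[
\sum_{i=1}^3\xi_i(t_iq^k)=(2k+3)q^k-(2k+1)q^{k+1}.
\]
So an $H$-invariant distribution which kills the constants kills every $q^k$.
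By averaging it kills all polynomials, and hence it is zero.
\end{proof}

\subsection{Sufficiency in cases (I) and (II)}

Let $x$ satisfy the condition in (I) or (II).
We use induction first on the number of points, then on $n$, and then downward on the number of inversions of $w$.
A double descent preserves the condition.
By Proposition \ref{prop:double}, we may therefore assume that $x$ has no double descent.

\emph{Step 1.} Suppose that $x$ has a one-sided arc, so that we are in case (II).
Let $b\le n$ be the largest position with $w(b)<b$.
If $b<n$, then $w(b)<b<w(b+1)$, and $s_b$ gives a double descent.
Hence $b=n$, and $s_nx\xrightarrow{s_n}x$ is a complex ascent.
The diagram $s_nx$ is symmetric and has no self-dual arc. It is distinguished by induction, and so is $x$ by Proposition \ref{prop:central}.

\emph{Step 2.} Suppose that $x$ has no one-sided arc, but has $r>0$ crossing positions.
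A point followed by a crossing position would give a double descent, so the crossing positions are $1,\dots,r$.
Put $k=u(1)$. Then $k>1$ and $u(k-1)>1=u(k)$, so $s_{k-1}\in\tau(x)$.
This reflection must be exceptional, which forces $k=2$.
The arcs through positions $1$ and $2$ thus form a copy of $\Lambda_2$ which is unlinked with the rest of $x$.
We conclude by Lemma \ref{lem:speh}, Lemma \ref{lem:remove} (1) and induction.

\emph{Step 3.} Suppose that $x$ consists of points.
In case (I) they are mutually unlinked, so $L(x)=\Delta(x)$ is distinguished.
In case (II) with $n=1$, the representation $L(x)$ is the trivial or the sign character, and it is trivial on $H$.

In case (II) with $n\ge2$, form a symmetric diagram $y$ by adding one point at each end of $x$.
We can choose the new sign so that $y$ begins with ${-}{+}{+}$ or ${+}{+}{-}$, up to reversing all signs.
By \eqref{eq:knuth}, a double Knuth move takes $y$ to a symmetric diagram with $2n-2$ points and no self-dual arc.
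The latter is distinguished by induction. So $y$ is distinguished by Proposition \ref{prop:knuth}, and $x$ is distinguished by Lemma \ref{lem:remove} (2).

\subsection{Necessity in cases (I) and (II)}

Self-dual arcs are excluded by Lemma \ref{lem:standard}. This completes case (II).
In case (I), suppose for a contradiction that a distinguished $x$ has a one-sided arc or two different signs.

Double ascents preserve these assumptions, by Proposition \ref{prop:double}. So we may assume that $x$ admits none.
An exceptional reflection outside $\tau(x)$ would require self-dual arcs.
Hence $w(p)<w(p+1)$ for every $p<n$ which is not joined to $p+1$.
It follows that the left half of $x$ is a string of points and of arcs joining neighbouring positions, followed by the crossing positions, on which $w$ is increasing.

Let $k\ge0$ be the length of the run of equal signs at the end of the string; say these signs are $+$.
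By assumption, the run is preceded by an arc, or $k\geq1$ and it is preceded by a sign $-$.
If $k\ge2$, we apply double Knuth moves from \eqref{eq:knuth}: first ${-}{+}{+}\mapsto11{+}$ if the run is preceded by $-$, and then $\beta{+}{+}\mapsto{+}\beta{+}$ as long as possible.
By Proposition \ref{prop:knuth}, we may therefore assume that there is a position $b\le n$ with one of the following properties.
\begin{itemize}
\item[(i)] $b$ is the right end of a one-sided arc. It is followed in the left half by at most one point, and then by the crossing positions.
\item[(ii)] $b-1$ and $b$ carry opposite signs. They are followed in the left half by the crossing positions only.
\end{itemize}

In (i), put $y_b=x$. In (ii), let $y_b$ be obtained from $x$ by replacing the two signs at $b-1,b$ with an arc, without changing their mirror images.
For $b\le q<n$, put $y_{q+1}=s_qy_q$. Thus the right end of the arc is moved from position $b$ to position $n$.
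We have ascents
\[
y_n\xrightarrow{s_{n-1}}y_{n-1}\longrightarrow\cdots\xrightarrow{s_b}y_b,
\]
followed in (ii) by $y_b\xrightarrow{s_{b-1}}x$.

In every $y_q$, the function $w$ is increasing on $\{n+1,\dots,b'\}$, and this set contains at most one point.
Hence $s_b',\dots,s_{n-1}'\in\tau(y_q)$. In (ii) we also have $s_{b-1}'\in\tau(y_b)$.
Moreover $w(n)<b\le w(n+1)$ in $y_n$, so that $s_n\in\tau(y_n)$.
Proposition \ref{prop:vanish} (1) gives $H_*(L(y_n))=0$.
Applying Proposition \ref{prop:vanish} (2) along the ascents, we get $H_*(L(x))=0$. This is a contradiction, and case (I) is complete.

\subsection{Case (III)}

Here $D=\H$. Let $e_m$ be the diagram $12\cdots mm\cdots21$ of $m$ nested arcs.
For $m\ge2$, let $e_m^*$ be obtained from it by interchanging the first two positions, or equivalently the last two.

\begin{lemma}\label{lem:nested}
The diagrams $e_m$ and $e_m^*$ are connected by Knuth moves which do not involve the last position.
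\end{lemma}

\begin{proof}
For $m=2$, the ascent $1221\xrightarrow{s_1}2121$ is the move $K_{s_1,s_2}$.
Assume the assertion for $m$.
By reflection, $e_m$ and $e_m^*$ are also connected by moves which do not involve the first position.
Write $e_{m+1}^*=\alpha f\gamma\cdots\gamma\alpha f$. Deleting the arc $f$ leaves $e_m$.
A Knuth move is unaffected by inserting an arc whose ends lie outside its three positions.
So we have
\[
\alpha f\gamma\cdots\gamma\alpha f\ \sim\ \alpha f\gamma\cdots\alpha\gamma f\ \sim\ f\alpha\gamma\cdots\alpha\gamma f\ \sim\ f\alpha\gamma\cdots\gamma\alpha f=e_{m+1}.
\]
The first and third steps use the reflected induction hypothesis in positions $3,\dots,2m+1$. The second step is $K_{s_1,s_2}$.
\end{proof}

\begin{lemma}\label{lem:onesided}
The symmetric diagram $B_m$ with left half $e_m$ is distinguished.
\end{lemma}

\begin{proof}
We use induction on $m$, starting from the empty diagram $B_0$.
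Put $n=2m+1$, and place $B_{m-1}$ in the middle of $\Lambda_3$.
The two parts are unlinked, so the resulting diagram is distinguished by Lemmas \ref{lem:speh} and \ref{lem:remove} (1).
Move its third position to position $n$ by double ascents, and then apply the complex ascent $s_n$.
By Propositions \ref{prop:double} and \ref{prop:central}, we obtain a distinguished diagram with left half
\[
\alpha\,f\,e_{m-1}\,\alpha,
\]
where $f$ is the left end of a self-dual arc.
Together with the right end of that arc, this is the pattern $e_{m+1}^*$.
By Lemma \ref{lem:nested}, double Knuth moves change the left half to $f\,e_m$.
The new diagram is distinguished by Proposition \ref{prop:knuth}.
It consists of $B_m$ and one self-dual arc unlinked with it, and Lemma \ref{lem:remove} (1) applies.
\end{proof}

For $u\in\fS_r$, let $x_u$ be the diagram with $n=r$ and $w(p)=u(p)'$ for $p\le r$.

\begin{lemma}\label{lem:crossing}
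A symmetric diagram $x$ is distinguished if and only if $x_{u(x)}$ is.
\end{lemma}

\begin{proof}
Moving a crossing position to the right past an end of a one-sided arc is a double ascent, and it does not change $u=u(x)$.

Let $x$ be distinguished. By Proposition \ref{prop:double}, we may assume that the crossing positions come last in the left half.
Then the one-sided arcs of the left half have larger exponents than all other arcs.
Removing them by Lemma \ref{lem:remove} (2), we see that $x_u$ is distinguished.

Conversely, let $x_u$ be distinguished.
By double descents, move the crossing positions of $x$ to the beginning.
Further double descents make $w$ decreasing on the rest of the left half, which then becomes $e_m$ for some $m$.
The resulting diagram is the unlinked union of $x_u$ and $B_m$, so it is distinguished.
By Proposition \ref{prop:double}, so is $x$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:key}]
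It remains to treat $x_u$ for an involution $u$.
For any permutation $v\in\fS_r$ and $p<r$, we have $s_p\in\tau(x_v)$ if and only if $v(p)>v(p+1)$, and $s_p'\in\tau(x_v)$ if and only if $v^{-1}(p)>v^{-1}(p+1)$.
So $K_{s,t}$ is the classical Knuth relation on the word $v(1)\cdots v(r)$, and $K_{s',t'}$ is the same relation on $v^{-1}$.
A Knuth relation fixes the insertion tableau and changes the recording tableau by an elementary dual equivalence.
Any two standard tableaux of the same shape are connected by such equivalences (see \cite{Ful,Hai}).
Since $u$ corresponds to a pair of equal tableaux, double Knuth moves connect all involutions of the same shape.

Let $r_1,\dots,r_k$ be the column lengths of the shape of $u$.
By Proposition \ref{prop:knuth}, we may replace $u$ by the involution which reverses consecutive blocks of these lengths.
Then $x_u$ is the unlinked union of $\Lambda_{r_1},\dots,\Lambda_{r_k}$.
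By Lemmas \ref{lem:remove} (1) and \ref{lem:speh}, it is distinguished if and only if all $r_i$ are odd.
This proves (III), and hence Theorems \ref{thm:key} and \ref{thm:main}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:singular} and Corollary \ref{cor:split}}\label{sec:last}

We return to arbitrary $l$ and arbitrary letters.
We use the following case of \cite[Theorem 6.18]{SV}.
Translate a regular $L(\fm)$ so that some adjacent letters merge, and suppose that none of the corresponding reflections lies in its $\tau$-invariant.
Then the result is the irreducible representation attached to the moved segments.
Here a degenerate arc $[a,a]$ is read as the pair of points $\nu^a$, $\sgn\nu^a$.

\begin{proof}[Proof of Theorem \ref{thm:singular}]
We first separate the repeated letters of $\pi$.
Combine as many pairs of points $\nu^a,\sgn\nu^a$ as possible into degenerate arcs $[a,a]$.
Then order the copies of each letter $a$ as follows:
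first the ends $a$ of arcs $[a,b]$, with longer arcs first;
next the remaining points;
last the ends $a$ of arcs $[c,a]$, with shorter arcs first.
Equal arcs are arranged to be nested.
This defines a diagram on each line, and no reflection between two copies of a letter lies in its $\tau$-invariant.

The construction commutes with taking mirror images.
Write the letters of $\pi$ as $\pm\lambda_i$, with representatives chosen as in Section \ref{sec:reduction}.
Add large positive integers to the $\lambda_i$ so that they become distinct and ordered as above, and subtract the same integers from the $-\lambda_i$.
The diagrams then define an $l$-regular representation $\pi_1$, and $\pi$ is obtained from $\pi_1$ by translation.

The self-dual arcs of $\pi_1$ correspond to those of $\pi$. By (A) and \eqref{eq:hyp}, they occur only when $D=\H$.
By (B), no degenerate arc was formed on $\Gamma_-$.
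Finally, two arcs as in (C) are comparable for $\pi_1$ if and only if they are comparable for $\pi$.
So $\pi_1$ satisfies (A), (B) and (C), and it is distinguished by Theorem \ref{thm:main}.

Now move the pairs of opposite letters back in unit steps, finishing one pair before starting the next, and taking the smallest representative on each line first.
One step replaces an irreducible $V$ by $F_{-z}E_zV$, where the letters $\pm(z+\frac12)$ occur once in $V$.
The result is nonzero because the final translate $\pi$ is nonzero, and so it is irreducible.
The assumptions on the letters of $\pi$ give $z\ne\pm\kappa$.
The adjunction map $F_zE_zV\to V$ is nonzero, hence surjective. So Proposition \ref{prop:mirror} gives
\[
m(F_{-z}E_zV)=m(F_zE_zV)\ge m(V).
\]
Therefore $\pi$ is distinguished.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
For $D=\R$ and trivial $\chi$, no arc is distinguished. So the condition is necessary by \cite[Theorem 1.2]{ST}.
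Conversely, if $\phi_\pi\cong\psi\oplus\psi^\vee$, every arc $[a,-a]$ has even multiplicity in $\fm(\pi)$ and hence does not occur.
Thus (A) holds. Conditions (B) and (C) are empty, and Theorem \ref{thm:singular} applies.
\end{proof}

\begin{thebibliography}{ALMSY}

\bibitem[ALMSY]{ALMSY} U.~K. Anandavardhanan, H.~Lu, N.~Matringe, V.~S\'echerre and C.~Yang, \emph{The sign of linear periods}, with an appendix by M.~Suzuki and H.~Tamori, arXiv:2402.12106.

\bibitem[AS98]{AS} T.~Arakawa and T.~Suzuki, \emph{Duality between $\mathfrak{sl}_n(\C)$ and the degenerate affine Hecke algebra}, J. Algebra \textbf{209} (1998), 288--304.

\bibitem[BR10]{BR} A.~I. Badulescu and D.~Renard, \emph{Unitary dual of $\GL(n)$ at archimedean places and global Jacquet--Langlands correspondence}, Compos. Math. \textbf{146} (2010), 1115--1164.

\bibitem[BG80]{BG} J.~Bernstein and S.~Gelfand, \emph{Tensor products of finite and infinite dimensional representations of semisimple Lie algebras}, Compos. Math. \textbf{41} (1980), 245--285.

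\bibitem[BW00]{BW} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[CD94]{CD} J.~Carmona and P.~Delorme, \emph{Base m\'eromorphe de vecteurs distributions $H$-invariants pour les s\'eries principales g\'en\'eralis\'ees d'espaces sym\'etriques r\'eductifs: \'equation fonctionnelle}, J. Funct. Anal. \textbf{122} (1994), 152--221.

\bibitem[CS21]{CS} Y.~Chen and B.~Sun, \emph{Schwartz homologies of representations of almost linear Nash groups}, J. Funct. Anal. \textbf{280} (2021); arXiv:1901.00730.

\bibitem[EFM09]{EFM} P.~Etingof, R.~Freund and X.~Ma, \emph{A Lie-theoretic construction of some representations of the degenerate affine and double affine Hecke algebras of type $BC_n$}, Represent. Theory \textbf{13} (2009), 33--49.

\bibitem[Ful97]{Ful} W.~Fulton, \emph{Young tableaux}, Cambridge Univ. Press, 1997.

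\bibitem[Gur15]{Gur} M.~Gurevich, \emph{On a local conjecture of Jacquet, ladder representations and standard modules}, Math. Z. \textbf{281} (2015); arXiv:1411.2420.

\bibitem[Hai92]{Hai} M.~Haiman, \emph{Dual equivalence with applications, including a conjecture of Proctor}, Discrete Math. \textbf{99} (1992), 79--113.

\bibitem[KS25]{KS} T.~Kobayashi and B.~Speh, \emph{How does the restriction of representations change under translations? A story for the general linear groups and the unitary groups}, arXiv:2502.08479.

\bibitem[LX26]{LX} Y.~Li and J.~Xiao, \emph{Uniqueness of twisted linear periods over Archimedean division algebras}, arXiv:2610.19875.

\bibitem[MOY24]{MOY1} N.~Matringe, O.~Offen and C.~Yang, \emph{On local intertwining periods}, J. Funct. Anal. \textbf{286} (2024); arXiv:2303.03663.

\bibitem[MOY25]{MOY2} N.~Matringe, O.~Offen and C.~Yang, \emph{Intertwining periods, $L$-functions and local-global principles for distinction of automorphic representations}, arXiv:2509.00441.

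\bibitem[PWZ25]{PWZ} B.~Pattanayak, K.~Wu and H.~Zhang, \emph{Classification of $\GL_n(\C)$-representations distinguished by $\GL_n(\R)$}, arXiv:2501.14449.

\bibitem[PTB11]{PTB} D.~Prasad and R.~Takloo-Bighash, \emph{Bessel models for $\mathrm{GSp}(4)$}, J. Reine Angew. Math. \textbf{655} (2011), 189--243.

\bibitem[SV80]{SV} B.~Speh and D.~Vogan, \emph{Reducibility of generalized principal series representations}, Acta Math. \textbf{145} (1980), 227--299.

\bibitem[ST22]{ST} M.~Suzuki and H.~Tamori, \emph{Epsilon dichotomy for linear models: the Archimedean case}, arXiv:2207.00743.

\bibitem[Vog79]{Vog79} D.~Vogan, \emph{A generalized $\tau$-invariant for the primitive spectrum of a semisimple Lie algebra}, Math. Ann. \textbf{242} (1979), 209--224.

\bibitem[Vog81]{Vog81} D.~Vogan, \emph{Representations of real reductive Lie groups}, Progr. Math. 15, Birkh\"auser, 1981.

\bibitem[Vog83]{Vog83} D.~Vogan, \emph{Irreducible characters of semisimple Lie groups III. Proof of Kazhdan--Lusztig conjecture in the integral case}, Invent. Math. \textbf{71} (1983), 381--417.

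\bibitem[Yan20]{Yang} C.~Yang, \emph{Linear periods for unitary representations}, arXiv:2007.11763.

\end{thebibliography}

\end{document}
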